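\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Iterated commutators and the maximal operator]
{Bloom's inequality for iterated commutators via the maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lerner--Ombrosi--Rivera-R\'{\i}os characterization of the two-weight boundedness of iterated commutators, with the same $A_p$ exponents and for the same kernels. The upper bound comes from an inequality on a single cube, which trades the $m$-th power of the oscillation of the symbol for $m$ iterations of the maximal operator multiplied by the Bloom weight.
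\end{abstract}

\keywords{Iterated commutators, weighted BMO, maximal operator.}
\subjclass[2020]{42B20, 42B25}
\maketitle

\section{Introduction}

The iterated commutators of a linear operator $T$ with a real-valued function $b\in L^1_{\rm loc}(\R^n)$ are given by $T_b^0=T$ and $T_b^mf=bT_b^{m-1}f-T_b^{m-1}(bf)$. Thus, for any constant $c$,
\begin{equation}\label{binom}
T_b^mf=\sum_{k=0}^m(-1)^k\binom mk(b-c)^{m-k}\,T\big((b-c)^kf\big).
\end{equation}

By a Dini Calder\'on--Zygmund operator we mean an $L^2$ bounded linear operator such that
\begin{equation}\label{repr}
Tf(x)=\int_{\R^n}K(x,y)f(y)\,dy\qquad(x\notin\operatorname{supp}f),
\end{equation}
where $|K(x,y)|\le C_K|x-y|^{-n}$ and
$$|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{-n}$$
whenever $|x-y|>2|x-x'|$. Here $\omega$ is a modulus of continuity with $\int_0^1\omega(t)\frac{dt}t<\infty$.

Our purpose is to give a simpler proof of the following theorem of Lerner, Ombrosi and Rivera-R\'{\i}os \cite[Theorem 1.1]{LOR19}.

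\begin{theorem}\label{main}
Let $1<p<\infty$, $m\in\mathbb N$ and $\mu,\lambda\in A_p$. Put $\eta=(\mu/\lambda)^{\frac1{mp}}$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every Dini Calder\'on--Zygmund operator $T$ and every $b\in BMO_\eta$,
\begin{equation}\label{upper}
\|T_b^mf\|_{L^p(\lambda)}\le c_{n,m,p,T}\|b\|_{BMO_\eta}^m\big([\lambda]_{A_p}[\mu]_{A_p}\big)^{\frac{m+1}2\max\{1,\frac1{p-1}\}}\|f\|_{L^p(\mu)}.
\end{equation}
\item Let $\Omega$ be measurable on $S^{n-1}$, and suppose that on some open subset of $S^{n-1}$ it keeps one sign and does not vanish almost everywhere. Let $T_\Omega$ be given by \eqref{repr} with $K(x,y)=\Omega\big(\frac{x-y}{|x-y|}\big)|x-y|^{-n}$. If
\begin{equation}\label{restr}
\|(T_\Omega)_b^m\chi_E\|_{L^p(\lambda)}\le c\,\mu(E)^{1/p}
\end{equation}
for some $c$ and all bounded measurable sets $E$, then $b\in BMO_\eta$.
\end{enumerate}
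\end{theorem}

\begin{remark}
As usual, \eqref{upper} is proved for bounded compactly supported $f$ and extends by density. The dependence of the constant on $p$ is not displayed in \cite{LOR19}, but it is present there as well. In (ii) we use only the formula
\begin{equation}\label{off}
(T_\Omega)_b^mf(x)=\int_{\R^n}(b(x)-b(y))^mK(x,y)f(y)\,dy\qquad(x\notin\operatorname{supp}f),
\end{equation}
and $\Omega$ need not be integrable.
\end{remark}

Cubes have sides parallel to the axes. We write $f_Q=\frac1{|Q|}\int_Qf$, $w(Q)=\int_Qw$, and $Mf(x)=\sup_{Q\ni x}|f|_Q$. The classes $BMO_\eta$ and $A_p$ are defined by the finiteness of
$$\|b\|_{BMO_\eta}=\sup_Q\frac1{\eta(Q)}\int_Q|b-b_Q|\qquad\text{and}\qquad[w]_{A_p}=\sup_Qw_Q\big((w^{1-p'})_Q\big)^{p-1}.$$

Let us review the earlier proofs and indicate where ours departs from them.

\begin{list}{\labelitemi}{\leftmargin=1em}
\item The case $m=1$ goes back to Coifman, Rochberg and Weiss \cite{CRW} for $\mu=\lambda=1$, and to Bloom \cite{B} for the Hilbert transform with two weights. For higher dimensions see Holmes, Lacey and Wick \cite{HLW}, and for the quantitative bound see \cite{LOR17}. For $m\ge2$ the condition $b\in BMO_\eta$ appears in the work of Garc\'{\i}a-Cuerva, Harboure, Segovia and Torrea \cite{GHST}.

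\vskip 2mm
\item The proof of (i) in \cite{LOR19} starts from a sparse bound for $T_b^m$ \cite{LOR17,IR}. The main task is then to remove $b$ from the sparse sums. For this, the cubes are distributed among $3^n$ dyadic lattices, and each sparse family is enlarged by \cite[Lemma 5.1]{LOR17} so that it also controls $|b-b_Q|$ pointwise. Powers of the resulting sum are expanded over chains of nested cubes and regrouped into compositions of sparse operators.

Li's approach \cite{Li} uses the same enlargement. Lerner, Lorist and Ombrosi \cite{LLO} observed that two of the $m+1$ sparse sums suffice, and estimated more general forms by means of two-weight testing conditions. Laukkarinen and Lorist \cite{LL} recently deduced the sparse bound for $T_b^m$ from that for $T$; this concerns the starting point rather than the removal of $b$.

We remove $b$ one cube at a time, by the inequality
\begin{equation}\label{key}
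\int_Q|b-b_Q|^mg\le c_{n,m}\|b\|_{BMO_\eta}^m\int_Q(\eta M)^mg\qquad(g\ge0),
\end{equation}
where $(\eta M)^m$ is the $m$-th iterate of the operator $g\mapsto\eta\,Mg$. For $m=1$ this is a form of $H^1$--$BMO$ duality, and for $\eta=1$ the connection between commutators and iterates of $M$ is due to P\'erez \cite{P}. We have not found \eqref{key} in the literature for $m\ge2$ and general $\eta$. Since the function $(\eta M)^mg$ does not depend on $Q$, \eqref{key} can be inserted in any sparse sum as it stands. Then \eqref{upper} follows from one-weight bounds, applied along the same scale of intermediate weights as in \cite{LOR19}.

\vskip 2mm
\item The proof of (ii) in \cite{LOR19} combines a weighted John--Str\"omberg theorem with a geometric construction on the sphere. Hyt\"onen \cite{H} recast it as the median method, which estimates the mean oscillation directly and covers every nonzero $\Omega\in L^1(S^{n-1})$. For complex symbols see Li and Li \cite{LiLi}. Our proof of (ii) is a pointwise version of Hyt\"onen's argument, arranged so that no integrability of $\Omega$ is needed.
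\end{list}

\vskip 2mm
In sum, the simplifications are as follows.
\begin{list}{\labelitemi}{\leftmargin=1em}
\item Part (i) needs no dyadic lattices, no enlargement of sparse families and no sums over chains of cubes. They are replaced by \eqref{key}, whose proof consists of one Calder\'on--Zygmund decomposition and the mean value theorem.
\item Part (ii) needs no local mean oscillations, no sparse families and no reverse H\"older inequality.
\item No result about commutators or $BMO$ is quoted. Apart from textbook facts, we use only \eqref{buckley}, \eqref{sparse} and \eqref{weak} below, none of which involves $b$.
\end{list}

Section \ref{prel} collects these tools and proves two lemmas. Theorem \ref{main} is proved in Section~\ref{proof}, and Section \ref{rem} comments on the argument.

\section{Preliminaries}\label{prel}

We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on $n,m,p$ and $T$ unless stated otherwise. The cubes obtained from $Q$ by repeated bisection, including $Q$ itself, form the family $\mathcal D(Q)$.

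\subsection{$A_p$ weights}
Let $w\in A_p$. Then $w$ is doubling, and $[w^{1-p'}]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$. Buckley's theorem \cite{Bu}, applied to $w$ and to $w^{1-p'}$, gives
\begin{equation}\label{buckley}
\|M\|_{L^p(w)}\lesssim[w]_{A_p}^{\gamma},\qquad\|M\|_{L^{p'}(w^{1-p'})}\lesssim[w]_{A_p}^{\gamma},\qquad\gamma=\max\Big\{1,\frac1{p-1}\Big\}.
\end{equation}

\subsection{Sparse families}
We call a family $\mathcal S$ of cubes sparse if there are pairwise disjoint sets $E_R\subset R$, $R\in\mathcal S$, with $|E_R|\ge\frac1{2\cdot3^n}|R|$. The cubes need not be dyadic. By \cite[Lemma 4.5]{L16}, the operator $A_{\mathcal S}f=\sum_{R\in\mathcal S}f_R\chi_R$ satisfies
\begin{equation}\label{sparse}
\|A_{\mathcal S}\|_{L^p(w)}\lesssim[w]_{A_p}^\gamma.
\end{equation}
For a Dini Calder\'on--Zygmund operator $T$, set
$$\mathcal M_Tf(x)=\sup_{Q\ni x}\esssup_Q|T(f\chi_{\R^n\setminus3Q})|.$$
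Both $T$ and $\mathcal M_T$ are of weak type $(1,1)$, see \cite[Lemma 3.2 and (3.2)]{L16}:
\begin{equation}\label{weak}
|\{|Tf|+\mathcal M_Tf>t\}|\lesssim t^{-1}\|f\|_{L^1}\qquad(t>0).
\end{equation}

The next lemma is known \cite{LOR17,IR,LLO}. We include its standard proof, which follows \cite{L16}, to keep the paper self-contained.

\begin{lemma}\label{dom}
Let $b\in L^m_{\rm loc}$, and let $f$ be bounded and supported in a cube $Q_0$. There is a sparse family $\mathcal S$ such that a.e.\ on $Q_0$,
$$|T_b^mf|\lesssim\sum_{R\in\mathcal S}B_R\chi_R,\qquad B_R(x)=|b(x)-b_R|^m|f|_R+\big(|b-b_R|^m|f|\big)_R.$$
\end{lemma}

\begin{proof}
Fix $Q\in\mathcal D(Q_0)$ and put $f_k=(b-b_{3Q})^kf\chi_{3Q}$. By \eqref{weak}, for a suitable $C=C_{n,m,T}$ the set
$$E=\bigcup_{k=0}^m\{x\in Q:|Tf_k|+\mathcal M_Tf_k>C|f_k|_{3Q}\}$$
has measure at most $2^{-n-2}|Q|$. Let $P_j$ be the maximal cubes of $\mathcal D(Q)$ with $|P_j\cap E|>2^{-n-1}|P_j|$. They cover almost all of $E$, and $\sum_j|P_j|\le|Q|/2$. By maximality $|P_j\cap E|\le|P_j|/2$, so each $P_j$ has a point outside $E$. Hence $C|f_k|_{3Q}$ bounds $|Tf_k|$ a.e.\ on $Q\setminus\bigcup_jP_j$, and it bounds $|T(f_k\chi_{\R^n\setminus3P_j})|$ a.e.\ on $P_j$. Using \eqref{binom} with $c=b_{3Q}$ and the inequality $s^{m-k}t^k\le s^m+t^m$, we get
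$$|T_b^m(f\chi_{3Q})|\le2^mC\,B_{3Q}+\sum_j|T_b^m(f\chi_{3P_j})|\chi_{P_j}\quad\text{a.e.\ on }Q.$$
Iterate this, starting from $Q_0$. The cubes of the $i$-th generation have total measure at most $2^{-i}|Q_0|$, so the iteration terminates at almost every point. Let $\mathcal S$ consist of the triples $3Q$ of all cubes $Q$ that occur, with $E_{3Q}=Q\setminus\bigcup_jP_j$.
\end{proof}

\subsection{Mean oscillations}
The following is a dyadic form of the duality between $H^1$ and $BMO$ \cite{FS,GC}, proved by the usual atomic decomposition of $g$. Related inequalities appear in \cite{L04,OPRR}. What matters for us is that $h$ is arbitrary.

\begin{lemma}\label{dual}
Let $u,h\in L^1(Q)$, $h\ge0$. Suppose that for each $P\in\mathcal D(Q)$ there is a constant $c_P$ with $\int_P|u-c_P|\le\int_Ph$. Then, for every measurable $g\ge0$,
$$\int_Q|u-c_Q|\,g\le2^{n+3}\int_Qh\,Mg.$$
\end{lemma}

\begin{proof}
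By monotone convergence we may assume that $g$ is bounded. Given $R\in\mathcal D(Q)$, let $P_j$ be the maximal cubes of $\mathcal D(R)$ with $g_{P_j}>2g_R$. Then $g_{P_j}\le2^{n+1}g_R$, and $g\le2g_R$ a.e.\ on $R\setminus\bigcup_jP_j$. Also,
$$|c_{P_j}-c_R|\int_{P_j}g\le g_{P_j}\int_{P_j}\big(|u-c_R|+h\big).$$
Since $\int_R(|u-c_R|+h)\le2\int_Rh$, the triangle inequality on each $P_j$ yields
$$\int_R|u-c_R|\,g\le2^{n+2}g_R\int_Rh+\sum_j\int_{P_j}|u-c_{P_j}|\,g.$$
Iterate this, starting from $Q$. The averages of $g$ more than double from one generation to the next. So there are finitely many generations, and the sum of $g_R\chi_R$ over all cubes $R$ that occur is at most $2Mg$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Proof of part (i)}
The argument rests on inequality \eqref{key}, which we now state precisely.

\begin{prop}\label{trade}
Let $\eta\in L^m_{\rm loc}$ be any weight, and let $\|b\|_{BMO_\eta}\le1$. Then $b\in L^m_{\rm loc}$, and for every cube $Q$ and every measurable $g\ge0$,
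$$\int_Q|b-b_Q|^mg\le c_{n,m}\int_Q(\eta M)^mg.$$
\end{prop}

We first deduce \eqref{upper}. By homogeneity, assume that $\|b\|_{BMO_\eta}\le1$. The function $\eta^m=\mu^{1/p}\lambda^{-1/p}$ is locally integrable by H\"older's inequality. Let $f$ and $g\ge0$ be bounded and supported in a cube $Q_0$. Lemma \ref{dom} and Proposition \ref{trade} give
\begin{equation}\label{two}
\begin{split}
\int|T_b^mf|\,g&\lesssim\sum_{R\in\mathcal S}\Big(|f|_R\int_R|b-b_R|^mg+g_R\int_R|b-b_R|^m|f|\Big)\\
&\lesssim\int A_{\mathcal S}|f|\cdot(\eta M)^mg+\int A_{\mathcal S}\big((\eta M)^m|f|\big)\cdot g.
\end{split}
\end{equation}

For $0\le j\le m$ put $w_j=\mu^{1-j/m}\lambda^{j/m}$ and $\sigma_j=w_j^{1-p'}$. Then $\eta^pw_j=w_{j-1}$ and $\eta^{p'}\sigma_{j-1}=\sigma_j$. Therefore, by \eqref{buckley}, for $1\le j\le m$,
$$\|\eta M\|_{L^p(w_{j-1})\to L^p(w_j)}\lesssim[w_{j-1}]_{A_p}^\gamma,\qquad\|\eta M\|_{L^{p'}(\sigma_j)\to L^{p'}(\sigma_{j-1})}\lesssim[w_j]_{A_p}^\gamma.$$
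In the second line of \eqref{two}, apply H\"older's inequality and \eqref{sparse}, with the weight $w_0=\mu$ in the first integral and $w_m=\lambda$ in the second. In both cases we obtain the same bound, so
$$\int|T_b^mf|\,g\lesssim\Big(\prod_{j=0}^m[w_j]_{A_p}\Big)^\gamma\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\lambda^{1-p'})}.$$
By H\"older's inequality again, $[w_j]_{A_p}\le[\mu]_{A_p}^{1-j/m}[\lambda]_{A_p}^{j/m}$, so the product is at most $([\lambda]_{A_p}[\mu]_{A_p})^{\frac{m+1}2}$. As $Q_0$ may be arbitrarily large, \eqref{upper} follows by duality.

\begin{proof}[Proof of Proposition \ref{trade}]
Constants in this proof depend only on $n$ and $m$. First, for every cube $P$ and $1\le k\le m$,
\begin{equation}\label{Lk}
\int_P|b-b_P|^k\lesssim\int_P\eta^k.
\end{equation}
For $k=1$ this is the hypothesis. For $k\ge2$ it follows by duality, since Lemma \ref{dual} gives
$$\int_P|b-b_P|\,g\lesssim\int_P\eta\,Mg\lesssim\|\eta\|_{L^k(P)}\|g\|_{L^{k'}}.$$
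In particular, $b\in L^m_{\rm loc}$.

Now fix $Q$ and set $v=\eta+|b-b_Q|$. It suffices to show that for all $g\ge0$,
\begin{equation}\label{step}
\int_Qv^kg\lesssim\int_Qv^{k-1}\,\eta Mg\qquad(1\le k\le m),
\end{equation}
and to apply this successively with $k=m,m-1,\dots,1$.

For $P\in\mathcal D(Q)$, consider the function $s=|b-b_P|$ and the constant $t=|b_P-b_Q|$. Since $\big||b-b_Q|-t\big|\le s$, the mean value theorem gives
$$\big||b-b_Q|^k-t^k\big|\lesssim s^k+s\,t^{k-1}.$$
We have $\int_Ps\,t^{k-1}\le\int_P\eta\,t^{k-1}$ because $t$ is constant. Moreover, $t\le s+v$ and $\eta\le v$, so
$$\eta\,t^{k-1}\lesssim\eta s^{k-1}+\eta v^{k-1}\lesssim s^k+\eta v^{k-1}.$$
Together with \eqref{Lk}, these estimates show that
\begin{equation}\label{chain}
\int_P\big||b-b_Q|^k-t^k\big|\lesssim\int_P\eta v^{k-1}.
\end{equation}
Thus Lemma \ref{dual} applies with $u=|b-b_Q|^k$, $c_P=|b_P-b_Q|^k$ and $h=C\eta v^{k-1}$. As $c_Q=0$, it gives
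$$\int_Q|b-b_Q|^kg\lesssim\int_Qv^{k-1}\,\eta Mg.$$
Since also $\eta^kg\le v^{k-1}\eta Mg$ a.e., \eqref{step} follows.
\end{proof}

\subsection{Proof of part (ii)}
Here the constants may depend on everything except the cube $Q$. We use the following pointwise estimate.

\begin{prop}\label{lower}
There are $\kappa,c_0>0$, depending only on $\Omega$ and $n$, such that for every cube $Q$ one can find $\alpha\in\R$ and measurable sets $F_+,F_-\subset\kappa Q$ with
$$c_0|b-\alpha|^m\le|(T_\Omega)_b^m\chi_{F_+}|+|(T_\Omega)_b^m\chi_{F_-}|\quad\text{a.e.\ on }Q.$$
\end{prop}

Granting this, \eqref{restr} and the doubling property of $\mu$ give $\int_Q|b-\alpha|^{mp}\lambda\lesssim\mu(Q)$. By H\"older's inequality and then the $A_p$ conditions for $\mu$ and $\lambda$,
$$\big(|b-\alpha|^m\big)_Q\lesssim(\mu_Q)^{1/p}\big((\lambda^{1-p'})_Q\big)^{1/p'}\lesssim\frac1{\big((\mu^{1-p'})_Q\big)^{1/p'}(\lambda_Q)^{1/p}}\le\frac1{(\eta^{-m})_Q}\le(\eta_Q)^m.$$
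The last two steps are H\"older's inequality for $\eta^{-m}=\mu^{-1/p}\lambda^{1/p}$ and Jensen's inequality. Hence $|b-b_Q|_Q\le2|b-\alpha|_Q\lesssim\eta_Q$, that is, $b\in BMO_\eta$.

\begin{proof}[Proof of Proposition \ref{lower}]
Write $K(z)=\Omega(z/|z|)|z|^{-n}$. Replacing $\Omega$ by $-\Omega$ if necessary, we have $K\ge0$ on an open cone $\Gamma\subset\R^n\setminus\{0\}$, and for some $\varepsilon>0$ the set $A=\{z\in\Gamma:K(z)\ge\varepsilon\}$ has positive measure. Take a density point $z_0\in A$ of $A$, and choose $\delta>0$ so small that $D=z_0+[-\delta,\delta]^n$ lies in $\Gamma$ and $|D\setminus A|\le\delta^n/4$.

Given a cube $Q$, write its side length as $r\delta$ and put $\widetilde Q=Q-rz_0$. Then $\widetilde Q\subset\kappa Q$ with $\kappa=1+2|z_0|/\delta$. For $x\in Q$ and $y\in\widetilde Q$ we have $x-y\in rD$. So the two cubes are at positive distance, and $K(x-y)\ge0$. Further, for fixed $x$, homogeneity gives $K(x-y)\ge\varepsilon r^{-n}$ for all $y\in\widetilde Q$ outside a set of measure at most $r^n|D\setminus A|\le|Q|/4$. Consequently,
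\begin{equation}\label{mass}
\int_FK(x-y)\,dy\ge\frac{\varepsilon\delta^n}4=:c_0\qquad\big(x\in Q,\ F\subset\widetilde Q,\ |F|\ge|Q|/2\big).
\end{equation}

Let $\alpha$ be a median of $b$ on $\widetilde Q$, so that both sets $F_\pm=\{y\in\widetilde Q:\pm(b(y)-\alpha)\ge0\}$ have measure at least $|Q|/2$. For $x\in Q$, take $F=F_-$ if $b(x)\ge\alpha$, and $F=F_+$ otherwise. As $y$ ranges over $F$, the difference $b(x)-b(y)$ keeps one sign and is at least $|b(x)-\alpha|$ in absolute value. By \eqref{off} and \eqref{mass}, $|(T_\Omega)_b^m\chi_F(x)|\ge c_0|b(x)-\alpha|^m$.
\end{proof}

\section{Remarks and complements}\label{rem}

\begin{remark}
The saving in part (i) comes from decomposing the test function instead of the symbol. A stopping time for $b$ produces a sparse operator that changes with $Q$, and these operators have to be merged before one can sum over $Q$. The stopping time in Lemma \ref{dual} produces a geometric series, which is bounded by $Mg$ whatever the cube. Higher powers are then handled by \eqref{chain}, a chain rule in which $\eta$ plays the part of $|\nabla b|$.
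\end{remark}

\begin{remark}
No Muckenhoupt condition is used before the end of \eqref{two}. That estimate therefore holds for every weight $\eta\in L^m_{\rm loc}$ and every $b$ with $\|b\|_{BMO_\eta}\le1$, with a constant independent of $\eta$. Likewise, Proposition \ref{trade} gives, for every such weight,
$$\sup_{Q\ni x}\big(|b-b_Q|^m|f|\big)_Q\le c_{n,m}\|b\|_{BMO_\eta}^m\,M\big((\eta M)^m|f|\big)(x).$$
\end{remark}

\begin{remark}
The proof of (i) applies without change to complex-valued $b$, and to any linear operator satisfying \eqref{weak}. Real values of $b$ are needed only for the median in Proposition~\ref{lower}, as they are in \cite{LOR19}.
\end{remark}

\end{document}
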